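\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tb}{\overline{\theta}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\title{Decoupling the Supersymmetric Corrections to $\overline{\theta}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-universal soft terms are the main obstacle to solving the Strong CP
Problem by spontaneous CP violation in supersymmetry. It is shown first that
abelian flavor alignment with superheavy mirror quarks has a limit. For every
hierarchical texture, $\tb$ contains a term of order loop factors times
$Jy_b^2$ (at moderate $\tan\beta$), however heavy the squarks are. It is then
shown that this limit disappears if one mirror quark has a mass $M$ below the
squark mass $m$. The supersymmetric correction to $\tb$ is then
$O(M^2/m^2)$ to all orders. Its dominant one-loop part is at most
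$3\times10^{-3}M^2/m^2$ for arbitrary real squark mass matrices and trilinear
couplings of natural size. For $M/m\lesssim2\times10^{-4}$, therefore, no
family symmetry, degeneracy or low-scale mediation is needed. If alignment is
imposed as well, the correction starts at two loops and is of order
$5\times10^{-13}(M/m)^2/\cos^2\beta$.
\end{abstract}

\newpage

\section{Introduction}

The limit on the neutron electric dipole moment requires
$|\tb|\lesssim10^{-10}$. If there is no axion,$^1$ a natural explanation is
that CP is an exact symmetry, broken spontaneously in such a way that the quark
mass matrix is complex while its determinant is real. In Nelson models$^2$ this
is arranged by mixing the known quarks with vectorlike ``mirror'' quarks.
Unbroken supersymmetry would protect $\tb$ from radiative corrections.

The difficulty lies in the soft terms. Dine, Leigh and Kagan$^3$ found that
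squark-gluino loops make $\tb$ far too large unless these terms are universal
to high accuracy. Later analyses$^{4,5}$ stressed that the loops depend only on
ratios of soft masses. Making the superpartners heavy, which cures the other
flavor problems of supersymmetry, appears to do nothing for this one.

Barr$^6$ discussed two remedies. One is gauge mediation at a low scale, which
has become the usual choice.$^{4,5,7}$ The other allows non-universal soft terms
but aligns them with the quark masses by an abelian family symmetry.$^8$ In his
example
\begin{equation}
\tb\sim\frac{2\alpha_s}{3\pi}\,\lambda^6y_b^2\sim10^{-9}\tan^2\beta ,
\label{barr}
\end{equation}
where $\lambda$ is the Wolfenstein parameter, so that $\lambda^6$ stands for the
Jarlskog invariant $J$. He expected that other textures could not reach much
below $10^{-11}$. In a sequel$^9$ he divided the mixing between the up and down
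sectors and estimated $\tb\sim3\times10^{-3}\lambda^{12}$. Non-abelian
symmetries have also been used, though without an explicit treatment of the soft
terms.$^{10}$ Most recently Hor, Liu, Nakai and Otsuka$^{11}$ combined a
horizontal $U(1)$ with a five-dimensional model in which the squarks are some
four orders of magnitude heavier than the gauginos. All of these solutions
restrict the flavor structure of the soft terms, by a symmetry or by the
mechanism of mediation.

In this paper we find how far the usual kind of alignment can go, and then
construct a model that goes further. In section 2 we derive an identity that
expresses $J$ through the flavor invariants appearing in $\tb$. It gives a lower
limit for all hierarchical abelian textures with superheavy mirror quarks. In
section 3 we take one mirror quark lighter than the squarks, and show that the
supersymmetric correction then decouples. With a $2$ TeV mirror quark and
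superpartners at $10^7$ GeV, the soft terms may have any real flavor structure.
In section 4 we add alignment to the same model. The result is smaller than
Eq.~(\ref{barr}) by a factor of about $(M/m)^2/16\pi^2$, and can lie below the
limit of section 2.

The principle behind section 3 is due to Valenti and Vecchi,$^{12}$ who observed
in non-supersymmetric composite models that CP violation transmitted by a small
fermion mass is insensitive to heavier physics. What we add is its realization
in supersymmetry, the bound for arbitrary soft terms, and the combination with
alignment. As in Ref.~6, we assume that the sector which breaks supersymmetry
conserves CP.

For numerical values we use $J=3.1\times10^{-5}$, $|V_{us}|=0.225$,
$|V_{cb}|=0.042$ and $y_b/y_s=54$. Near $10$ TeV we take $y_b\cos\beta=0.012$,
$y_c\sin\beta=0.0027$ and $y_t\sin\beta=0.8$.

\section{Flavor Alignment with Superheavy Mirror Quarks}

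Suppose that an abelian family symmetry and CP are broken at a scale
$\Lambda\gg m$, and that all extra quarks have masses of order $\Lambda$. Below
$\Lambda$ the theory is the MSSM, with superpotential
$QY_uu^cH_u+QY_dd^cH_d$ in the basis of definite family charges. We make three
assumptions, which cover the models of Refs.~6 and 9.

\begin{enumerate}
\item[(i)] The rotations that diagonalize $Y_u$ and $Y_d$ are small. On the
left they are no larger than the corresponding KM angles $\lambda$, $\lambda^2$,
$\lambda^3$. On the right they are at most $O(\lambda)$.
\item[(ii)] The only non-zero term in $\det Y_f$ ($f=u,d$) is the product of the
diagonal elements.
\item[(iii)] The soft terms allowed by the symmetry are real and independent.
They include the nine diagonal squark masses, the two Higgs masses, and a
trilinear term $aP_1Y_f$, where $P_1$ projects on the first doublet.
\end{enumerate}

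The gluino loop corrects a quark mass matrix ${\cal M}$ by$^3$
\begin{equation}
\delta{\cal M}=\big\langle\,[(z+\widetilde{\cal M}^2)^{-1}]_{LR}\,\big\rangle ,
\qquad
\langle F\rangle\equiv\kappa M_3\int_0^\infty\frac{z\,dz}{z+M_3^2}\,F(z),
\label{loop}
\end{equation}
where $\kappa=2\alpha_s/3\pi$, $M_3$ is the gluino mass and
$\widetilde{\cal M}^2$ is the squark mass matrix. Its contribution to $\tb$ is
$\im\tr({\cal M}^{-1}\delta{\cal M})$. The part proportional to $a$ is
\begin{equation}
-a\,\big\langle\im\tr[Y_f^{-1}G_QP_1Y_fG_f]\big\rangle ,
\label{apart}
\end{equation}
with $G_Q=(z+m_Q^2)^{-1}$ and $G_f=(z+m_f^2)^{-1}$.

Running from $\Lambda$ to $m$ makes the squark masses non-diagonal. We need only
the terms in the one-loop equations$^{13}$ that are proportional to the Higgs
soft masses. With $K^f=Y_fY_f^\dagger$ and $\ell=\ln(\Lambda/m)/8\pi^2$, they
give
\begin{equation}
\begin{split}
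m_Q^2&={\rm diag}(q_i)-\ell K,\qquad K=m_{H_u}^2K^u+m_{H_d}^2K^d,\\
m_f^2&={\rm diag}(r_i)-2\ell\,m_{H_f}^2Y_f^\dagger Y_f .
\end{split}
\end{equation}
Define $g_i=1/(z+q_i)$, $\gamma=1/(z+r_1)$ and
$p^f_j=(Y_f)_{11}(Y_f^{-1})_{1j}$. By (ii), $p_1^f=1$. Expanding
Eq.~(\ref{apart}) in $\ell$, one finds among its terms
\begin{equation}
\begin{split}
-a\,\big\langle g_1\gamma\,[\,&\ell g_2\,\im(p_2K_{21})
+\ell g_3\,\im(p_3K_{31})\\
&+\ell^2g_2g_3\,\im(p_2K_{23}K_{31}+p_3K_{32}K_{21})\,]\big\rangle .
\end{split}
\label{terms}
\end{equation}

No other term can cancel these identically. At order $\ell m_H^2$ the first is
the only one that depends on both $q_2$ and $r_1$, and the second is the only
one that depends on both $q_3$ and $r_1$. At order $(\ell m_H^2)^2$ the third is
the only one that depends on $q_2$, $q_3$ and $r_1$ together. Other diagrams
carry different couplings or fewer powers of $\ell$.

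Since the two Higgs masses are independent, the following invariants therefore
appear in $\tb$ as separate coefficients:
\begin{equation}
T^f_g=\im(p_2^fK^g_{21}),\qquad U^f_g=\im(p_3^fK^g_{31}),\qquad
R^f_{uu},\qquad R^f_{ud}.
\label{inv}
\end{equation}
Here $R^f_{uu}$ and $R^f_{ud}$ are the coefficients of $m_{H_u}^4$ and
$m_{H_u}^2m_{H_d}^2$ in the last imaginary part of Eq.~(\ref{terms}). We now show
that these invariants cannot all be small.

Call the eigenvectors of $K^u$ and $K^d$ by the names of the quarks. Because of
(i) and the mass hierarchy, the heaviest eigenvector in each sector is
proportional to $(x_1^f,x_2^f,1)$, where $x_i^f=K^f_{i3}/K^f_{33}$. The adjoint
of the lightest is proportional to $(1,p_2^f,p_3^f)$, since $Y_f^{-1}$ is
dominated by the smallest mass. The error in each component is smaller than its
KM size by at least $\lambda^2$.

Put $\Delta_i=x_i^d-x_i^u$. Using $u^\dagger t=d^\dagger b=0$, one has
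\begin{equation}
u^\dagger b\simeq\Delta_1+p_2^u\Delta_2,\qquad
d^\dagger t\simeq-(\Delta_1+p_2^d\Delta_2),
\end{equation}
while $u^\dagger d$ and $t^\dagger b$ are $1+O(\lambda^2)$. Up to a sign,
$J=\im[(u^\dagger d)(d^\dagger t)(t^\dagger b)(b^\dagger u)]$. Hence
\begin{equation}
\pm J=\im[(p_2^d-p_2^u)\Delta_2\Delta_1^*]+|V_{cb}|^2\Phi+O(\lambda^8),
\qquad\Phi\equiv\im(p_2^dp_2^{u*}).
\label{J1}
\end{equation}

Next, in each sector,
\begin{equation}
K_{21}=K_{23}K_{31}/K_{33}+\sigma,\qquad
\sigma=-y_2^2\,[\,p_2^*+O(\lambda^3)\,],
\label{schur}
\end{equation}
where $y_2$ is $y_c$ or $y_s$. To see this, note that $\sigma$ is an element of
the Schur complement of $K_{33}$. The inverse of that complement is the upper
$2\times2$ block of $K^{-1}$, which is nearly proportional to $p^\dagger p$.
With $y_3=y_t$ or $y_b$ it follows that
\begin{equation}
\begin{split}
T^f_g&\simeq y_{3,g}^2\,\im(p_2^fx_2^gx_1^{g*})
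-y_{2,g}^2\,\im(p_2^fp_2^{g*}),\\
R^f_{ud}&\simeq y_t^2y_b^2\,\im[p_2^f(x_2^ux_1^{d*}+x_2^dx_1^{u*})].
\end{split}
\end{equation}
The $p_3$ terms in $R^f_{ud}$ are $O(y_t^2y_b^2\lambda^{10})$ and have been
dropped. Multiplying out $\Delta_2\Delta_1^*$ in Eq.~(\ref{J1}) now gives
\begin{equation}
\begin{split}
\pm J={}&\frac{T^d_d-T^u_d}{y_b^2}+\frac{T^d_u-T^u_u}{y_t^2}
-\frac{R^d_{ud}-R^u_{ud}}{y_t^2y_b^2}\\
&+\Big(|V_{cb}|^2+\frac{y_s^2}{y_b^2}\Big)\Phi+O(\lambda^8).
\end{split}
\label{J2}
\end{equation}

It remains to eliminate $\Phi$. Inserting the first of Eqs.~(\ref{schur}) in
both terms of $R^d_{uu}$ gives the exact relation
\begin{equation}
R^d_{uu}/K^u_{33}-T^d_u-|x_2^u|^2U^d_u
=-\im[(p_2^d-p_3^dx_2^{u*})\,\sigma^u].
\end{equation}
Its right side is $y_c^2[\Phi+O(\lambda^4)]$.

Thus $J$ is a linear combination of the invariants in Eq.~(\ref{inv}), with known
coefficients. If $T_{\max}$ is the largest of their magnitudes, the triangle
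inequality gives, to leading order in $\lambda$,
\begin{equation}
T_{\max}\gtrsim\frac{J}{5/y_b^2+7\times10^2}.
\label{floor}
\end{equation}
This is about $Jy_b^2/5$ at small $\tan\beta$, and levels off near
$4\times10^{-8}$ at large $\tan\beta$.

For soft masses of a common order, the integrals in Eq.~(\ref{terms}) multiply
the invariants by about $\kappa\ell/6$ or $\kappa\ell^2/12$. With $\ell=0.3$ and
$\tan\beta=2$, every texture therefore produces a term in $\tb$ of at least
about $5\times10^{-13}$. It can be cancelled only at special values of the soft
parameters, and it has no power suppression in $m$. This confirms the
expectation of Ref.~6 that there is a limit, although the limit is somewhat
lower than the one suggested there.

In the model of Ref.~6, Eq.~(\ref{J2}) is saturated by $T^d_d$. In the preferred
texture of Ref.~9 it is saturated by $R^u_{ud}\simeq\pm Jy_t^2y_b^2$. That term
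was not included in the estimate of Ref.~9, which is proportional to
$Jy_t^2y_c^2$.

\section{Nelson Models with a Light Mirror Quark}

The argument just given assumed that the MSSM is the correct theory at the squark
mass. We now drop this assumption. Take the minimal Nelson model,$^{14,3}$
\begin{equation}
W=QY_uu^cH_u+QY\psi H_d+D(\mu\psi+\mu_0\chi)+\mu_HH_uH_d .
\label{W}
\end{equation}
Here $D$ is a weak-singlet quark of charge $-1/3$, and $\psi_1,\psi_2,\psi_3$
and $\chi$ are four antiquarks of charge $1/3$. As in any Nelson model, a
symmetry separates $\chi$ from the $\psi_a$. Nothing distinguishes the three
$Q_i$, the three $u^c_i$ or the three $\psi_a$ from one another.

The soft terms include arbitrary real symmetric matrices $m_Q^2$, $m_u^2$ and
$m_\psi^2$, masses $m_D^2$ and $m_\chi^2$, and arbitrary real trilinear matrices.
There is also a bilinear term $\widetilde D(b\widetilde\psi+b_0\widetilde\chi)$.
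The only complex parameters are the row vectors $\mu$ and $b$, whose origin is
given at the end of this section. We write $\hat\mu=(\mu,\mu_0)$ and
$\hat b=(b,b_0)$, with $\hat b\sim m\hat\mu$. The superpartners and the second
Higgs doublet have masses of order $m$, and we take $M\equiv|\hat\mu|\ll m$. This
is technically natural, because rephasing $D$ becomes a symmetry when
$\hat\mu$ and $\hat b$ vanish.

With $v=\langle H_d\rangle$, the down-quark mass matrix is
\begin{equation}
{\cal M}=\begin{pmatrix}vY&0\\ \mu&\mu_0\end{pmatrix},
\end{equation}
and its determinant is real. As usual we choose its sign so that $\tb=0$ at tree
level. Real rotations, and opposite rephasings of $D$ and $\chi$, make $Y$ upper
triangular and put $\mu$ in the form $(\mu_1,0,\mu_3)$ with $\mu_1$ real.

We work in the see-saw regime$^{15}$ $\mu_0,|\mu_3|\ll\mu_1\simeq M$. The heavy
antiquark is then mostly $\psi_1$. Writing $h=Y_{11}$, the light quarks have
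\begin{equation}
Y_d\simeq\begin{pmatrix}-h\mu_0/M&Y_{12}&Y_{13}-h\mu_3/M\\
0&y_s&Y_{23}\\0&0&y_b\end{pmatrix}.
\label{Yd}
\end{equation}
Together with a real hierarchical $Y_u$, this reproduces the observed masses and
mixings. By Eq.~(\ref{J1}), the KM phase requires
\begin{equation}
\frac{|\im\mu|}{M}\simeq\frac{y_b}{h}\,\frac{J}{|V_{us}V_{cb}|}
=3.3\times10^{-3}\,\frac{y_b}{h}.
\label{eps}
\end{equation}
We take $h\geq y_b$, so a large KM phase needs only a small imaginary mass. For
$h\simeq y_b$ and $M=2$ TeV, the mirror quark mixes with the light left-handed
quarks only at the level of $10^{-3}$.

To show decoupling, integrate out everything of mass $m$, treating $\hat\mu$ and
$\hat b$ as insertions. Without these insertions the theory conserves CP, and its
Feynman rules are invariant under separate rephasings of $D$ and $\chi$. Each
coefficient in the effective Lagrangian is therefore a power series in the
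insertions and their conjugates. The series has real coefficients and respects
both rephasings. This has four consequences.

First, a neutral parameter contains equally many insertions and conjugates. It
is thus real up to $O(M^2/m^2)$. This applies to $Y$, $Y_u$ and the kinetic
terms. It also applies to the gluino mass and the Higgs mixing parameter, so the
effective $\theta$ is $O(M^2/m^2)$.

Second, the mass term $D\chi$ is a real combination of $\mu_0$ and $b_0$, up to
relative corrections $O(M^2/m^2)$. The terms $D\psi$ receive complex corrections,
but they do not enter the determinant.

Third, the forbidden coupling $Q\chi H$ needs one factor of $\mu_0$ or $b_0$ and
one conjugate insertion. It is therefore $O(\mu_0M/m^2)$. It enters $\tb$
multiplied by $\mu Y^{-1}/\mu_0$, which again gives $O(M^2/m^2)$.

Fourth, every quark operator of dimension five contains $D$, so its coefficient
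is $O(M/m^2)$. Operators of higher dimension carry at least $1/m^2$.

The effective theory is thus a non-supersymmetric Nelson model, perturbed by
terms of order $1/m^2$. In a mass-independent scheme its loops supply only powers
of $M$ or of the weak scale, and logarithms. Hence, to all orders in perturbation
theory and up to logarithms,
\begin{equation}
\tb=\tb_0+O(M^2/m^2),
\label{dec}
\end{equation}
where $\tb_0$ is the value in the non-supersymmetric model. Nothing has been
assumed about the flavor structure of the soft terms.

The term $\tb_0$ is very small. Below $m$, each light right-handed quark couples
to the Higgs only through $Y_f$. Corrections therefore have the form
$\delta Y_f=FY_f$, and no inverse Yukawa matrix survives in $\tb_0$. The heavy
quark couples through the vector ${\bf h}=Y\mu^\dagger/M$, and the shortest
complex trace is ${\bf h}^\dagger K^uK^d{\bf h}$. This has six Yukawa couplings
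and first appears at three loops.$^{16}$ (Trading a loop for two Higgs VEVs gives
nothing larger when $M\gtrsim2$ TeV.) With Standard Model couplings,
$\tb_0\lesssim h^2y_t^2y_b^2/(16\pi^2)^3$, which is below $10^{-14}$ for
$h\simeq y_b$.

The second term of Eq.~(\ref{dec}) can be enhanced by $Y^{-1}$, so its
coefficient must be found. The left-right block of $\widetilde{\cal M}^2$ has
rows $(vX,0)$ and $\hat b$, where $X$ is the trilinear matrix minus
$\mu_HY\tan\beta$. The supersymmetric term ${\cal M}{\cal M}^\dagger$ mixes
$\widetilde Q$ with $\widetilde D$ through $vY\mu^\dagger$. Inverting by blocks in
Eq.~(\ref{loop}), to first order in $v$, gives the first three rows of
$\delta{\cal M}$:
\begin{equation}
\delta{\cal M}_Q=-v\,\big\langle G_Q\,[(X,0)-g_DY\mu^\dagger\hat b]\,
(G^{-1}+\hat\mu^\dagger\hat\mu-g_D\hat b^\dagger\hat b)^{-1}\big\rangle .
\label{dM}
\end{equation}
Here $G={\rm diag}(G_\psi,g_\chi)$, $G_\psi=(z+m_\psi^2)^{-1}$,
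$g_\chi=1/(z+m_\chi^2)$ and $g_D=1/(z+m_D^2+M^2)$.

The first three columns of ${\cal M}^{-1}$ are $NY^{-1}/v$, where $N$ is the
$4\times3$ matrix formed by placing the unit matrix above the row $-\mu/\mu_0$.
We have
\begin{equation}
\hat\mu GN=\mu(G_\psi-g_\chi),\qquad
\hat bGN=bG_\psi-(b_0/\mu_0)g_\chi\mu .
\end{equation}
The term in Eq.~(\ref{dM}) without insertions is real, and we absorb it in $Y$.
At second order in the insertions,
\begin{equation}
\begin{split}
\delta\tb=\im\big\langle\,&\mu(G_\psi-g_\chi)Y^{-1}G_QXG_\psi\mu^\dagger\\
&-g_D\,[\,bG_\psi-(b_0/\mu_0)g_\chi\mu\,]\,Y^{-1}G_Q\,
[\,XG_\psi b^\dagger-Y\mu^\dagger]\,\big\rangle .
\end{split}
\label{oneloop}
\end{equation}

Two checks can be made. The expression vanishes for universal soft terms. Also,
when $\hat b=0$ the result for arbitrary $M/m$ is the first line with its
integrand divided by $1+\hat\mu G\hat\mu^\dagger$. This tends to a constant as
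$M\to\infty$, which is the non-decoupling effect of Ref.~3.

Eq.~(\ref{oneloop}) can be bounded without diagonalizing anything. Let $m^2$ now
be the smallest eigenvalue of the soft squark masses. Define $A$ by
$\|X\|=A\|Y\|$, using the operator norm. Let $B$ be such that
\begin{equation}
|b_0|\leq B|\mu_0|,\qquad|\re b|\leq B|\re\mu|,\qquad|\im b|\leq B|\im\mu| .
\end{equation}
Each propagator has norm at most $1/(z+m^2)$, and so has the difference
$G_\psi-g_\chi$. For a real matrix $O$ and complex vectors $w,w'$,
\begin{equation}
|\im(wOw')|\leq\|O\|\,\big(|\re w|\,|\im w'|+|\im w|\,|\re w'|\big).
\end{equation}
The imaginary part of the integrand in Eq.~(\ref{oneloop}) is therefore at most
\begin{equation}
2\rho\left[\frac{A+2B}{(z+m^2)^3}+\frac{2AB^2}{(z+m^2)^4}\right],\qquad
\rho\equiv\|Y\|\,\|Y^{-1}\|\,|\re\mu|\,|\im\mu| .
\end{equation}
Now $|M_3|z/(z+M_3^2)\leq\sqrt z/2$. The integrals of $\sqrt z/(z+m^2)^3$ and
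$\sqrt z/(z+m^2)^4$ are $\pi/8m^3$ and $\pi/16m^5$. It follows that
\begin{equation}
|\delta\tb|\leq\frac{\alpha_s}{12}\,\frac{\rho}{m^2}
\left(\frac{A+2B}{m}+\frac{AB^2}{m^3}\right).
\label{bound}
\end{equation}
This holds for all squark mixing angles and mass splittings, and for any gluino
mass.

The see-saw regime is what makes $\rho$ small. We have
$\|Y\|\,\|Y^{-1}\|\simeq h/y_s$, and $h$ cancels against Eq.~(\ref{eps}), leaving
$\rho\simeq0.18M^2$. The down-quark Yukawa coupling does not appear in a
denominator, because it is protected by the rephasing of $\chi$. For $A,B\leq m$
and $\alpha_s=0.05$,
\begin{equation}
|\delta\tb|\leq3\times10^{-3}\,M^2/m^2 .
\label{num}
\end{equation}
This is about $10^{-10}$ at $M/m=2\times10^{-4}$, for example at $M=2$ TeV and
$m=10^7$ GeV. Such squarks are also heavy enough to remove the problems with
flavor-changing processes and dipole moments.$^{17}$

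The remaining contributions we estimate by power counting, for $h\simeq y_b$ and
small $\tan\beta$. The bino loop has the form of Eq.~(\ref{oneloop}) with a much
smaller coupling. No other one-loop term has an uncompensated $Y^{-1}$. The
largest of them is the phase of the gluino mass, which contributes about
$(3\alpha_s/\pi)(B/M_3)M|\im\mu|/m^2$. For $M_3\sim B$ this is $5\%$ of
Eq.~(\ref{num}). Two-loop terms in the down sector, including four-quark
operators closed at the scale $M$, have relative size
$(\alpha_s/4\pi)\ln(m^2/M^2)\sim0.1$. The up sector can be enhanced by
$y_t/y_u$, but it feels $\mu$ only through a further loop with two factors of
$Y$. Its relative size is $hy_sy_t/(16\pi^2y_u)\sim10^{-2}$.

It remains to break CP spontaneously. Let $\mu=\eta S_1+\eta'S_1'$ and
$\mu_0=\eta_0S_0$, where the couplings $\eta$, $\eta'$, $\eta_0$ are small and
real. For the singlets take
\begin{equation}
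W_S=\sum_{k=1}^3X_k(S_k^2-fS_{k+1})
+\sum_{k=1}^6X_k'(S_k'^{\,2}-fS_{k+1}')+X_0(S_0^2-f_0^2),
\end{equation}
with cyclic indices and $f,f_0\gg m$. The non-zero vacua have $S_1^7=f^7$,
$S_1'^{\,63}=f^{63}$ and $S_0=\pm f_0$. These are calculable phases of the kind
used in Ref.~10.

The three parts of $W_S$ have their own symmetries, $Z_7$, $Z_{63}$ and $Z_2$,
which relate each vacuum to a real one. Each part therefore preserves a CP
symmetry of its own, and real soft terms give real ratios $F_S/S$. We take $S_1$
real, $S_1'$ complex and $|\eta'|\ll|\eta|$. With trilinear terms of order $m$
times the corresponding couplings, $b_0$ is then real and $B\sim m$, as assumed.

The quark couplings leave an exact $Z_7\times Z_2$. Under it $D$ and $\chi$ have
opposite $Z_7$ charges, and $\chi$ and $S_0$ are odd. Together with an $R$
symmetry that keeps $W_S$ linear in the $X$ fields, this forbids all
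renormalizable couplings between the $S_0$ sector and the other two. The reality
of the determinant is thus enforced by exact symmetries. The absence of couplings
between $S$ and $S'$ is only technically natural, but such couplings could change
only the sizes of $\im\mu$ and $\im b$.

Loops of the singlets replace $M^2/m^2$ by $\eta^2/16\pi^2$, which is smaller by
$(m/4\pi f)^2$. The leading Planck-suppressed operators are $X_0S'^3$,
$Q\chi H_dSS_0$, and neutral operators multiplied by $S^\dagger S'$. They
contribute at most of order
\begin{equation}
\frac{f^3}{f_0^2M_{Pl}},\qquad\frac{ff_0}{y_dM_{Pl}^2},\qquad
\frac{f^2}{y_uM_{Pl}^2}.
\end{equation}
All three are below $10^{-13}$ for $f=10^8$ GeV and $f_0=10^{10}$ GeV, and they
decrease if both scales are lowered together. The domain walls must be inflated
away, as in other Nelson models.

\section{Flavor Alignment with a Light Mirror Quark}

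Superpartners at $10^7$ GeV leave the weak scale finely tuned. Completely
arbitrary trilinear terms also leave $m_u$ tuned against real threshold
corrections. We therefore ask what the same model gives for much lighter squarks,
when an abelian family symmetry is added.

Let the symmetry set $Y_{12}=Y_{13}=0$, and let $Y_u$ be diagonal except for one
element $y_{12}$. This is one of the textures listed in Ref.~9, but the first row
of $Y_d$ now comes from the light mirror quark. The Cabibbo angle arises in the
up sector, which suppresses $K^0$--$\overline{K^0}$ mixing as in Ref.~8. The
elements $y_{12}$ and $Y_{23}$ are generated by real VEVs at a high scale, each
through its own heavy pair. At that scale the soft masses are diagonal but
otherwise arbitrary, and each trilinear or bilinear term is a real multiple of
the corresponding coupling. For $b_3$ this holds if $\mu_3$ comes from $S_1'$
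alone. The choice $\arg S_1'=8\pi/63\simeq23^\circ$ is then close to the measured
phase of $V_{td}V_{cs}/V_{ts}V_{cd}$.

There are eleven quark superfields and eleven couplings among them. Since baryon
number is conserved, ten phases can be removed. One invariant remains:
\begin{equation}
C=h\,\mu_1^*\mu_3\,Y_{23}^*\,y_c\,y_{12}^*,\qquad
|\im C|\simeq Jy_b^2y_c^2M^2 .
\end{equation}

At any order, the corrected determinant of the up or down mass matrix is a
polynomial in the Yukawa couplings. Its ratio to the tree-level determinant is
invariant under rephasings. Every complex term in the ratio is thus a power of
$C$ or $C^*$ times squared moduli. A squared Yukawa coupling can appear in a
denominator only if that coupling occurs both in $C$ and in the tree-level
determinant. The only such couplings are $y_c$ in the up sector and $h$ in the
down sector.

The phases of the gluino mass and of the Higgs VEVs have no Yukawa denominators.
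We saw in section 3 that $\tb_0$ has none either. Combining these facts with
Eq.~(\ref{dec}) gives, to all orders,
\begin{equation}
\tb=Jy_b^2\left[\Big(c_1+c_2\frac{y_c^2}{h^2}+c_3y_c^2\Big)\frac{M^2}{m^2}
+c_0y_c^2\right].
\label{aligned}
\end{equation}
The $c_i$ are loop coefficients that depend on ratios of soft masses and on
logarithms. They contain no inverse Yukawa couplings. The invariant that sets the
limit in section 2 is still present, but it is now multiplied by $M^2/m^2$.

None of the $c_i$ arises at one loop. Since $C$ involves both up-type and
down-type couplings, a contributing diagram must contain both. Gaugino loops
contain only one type. In agreement with this, Eq.~(\ref{oneloop}) vanishes for
the present texture. The one-loop diagrams that contain both types are the
self-energies of the doublets and the vertex diagrams with Higgs or higgsino
exchange. In all of them the external right-handed quark attaches directly to a
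Yukawa vertex, so that $\delta Y_f=FY_f$. They contribute $\im\tr F$, which has
only two Yukawa couplings, whereas $C$ has four. The same is true of the
one-loop Higgs mixing parameter, and the one-loop gluino mass has none.

The coefficient $c_1$ can first arise from a gluino loop combined with a Higgs or
higgsino loop. We have not computed this two-loop integral. Power counting gives
$c_1\sim\kappa/16\pi^2\simeq10^{-4}$, up to logarithms. For $h\geq y_b$ the terms
$c_2$ and $c_3$ are no more important. The term $c_0$ arises at three loops and
contributes about $10^{-20}$, less than the Standard Model itself.$^{18}$ Thus
\begin{equation}
\tb\sim\frac{5\times10^{-13}}{\cos^2\beta}\,\frac{M^2}{m^2}.
\label{final}
\end{equation}
If $b_3/\mu_3$ is given an arbitrary phase, there is an additional one-loop term
of order $(\alpha_s/\pi)|\mu_3|^2/m^2$. This also decouples.

For $M=2$ TeV and $m=20$ TeV, Eq.~(\ref{final}) is about four orders of magnitude
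below Eq.~(\ref{barr}) evaluated with the same inputs. It then satisfies the
experimental bound even at $\tan\beta=50$. At moderate $\tan\beta$ it is already
below the limit of section 2, which applies to every hierarchical abelian texture
with superheavy mirror quarks, and it continues to fall as $1/m^2$.

The model does not explain the quark mass hierarchy or the value of $M/m$,
although both are inputs that a fuller theory of flavor might supply. Its
characteristic prediction is a weak-singlet quark of charge $-1/3$ that is
lighter than the squarks and, for $h\gg y_b$, decays mainly into the first
family.

\section*{References}

\begin{enumerate}
\item R.D. Peccei and H.R. Quinn, {\it Phys. Rev. Lett.} {\bf 38}, 1440 (1977).
\item A. Nelson, {\it Phys. Lett.} {\bf 136B}, 387 (1984); S.M. Barr,
{\it Phys. Rev. Lett.} {\bf 53}, 329 (1984).
\item M. Dine, R. Leigh, and A. Kagan, {\it Phys. Rev.} {\bf D48}, 2214 (1993).
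\item G. Hiller and M. Schmaltz, hep-ph/0201251.
\item M. Dine and P. Draper, arXiv:1506.05433.
\item S.M. Barr, ``Supersymmetric Solutions to the Strong CP Problem,''
hep-ph/9612396.
\item J. Evans, C. Han, T.T. Yanagida, and N. Yokozaki, arXiv:2002.04204.
\item Y. Nir and N. Seiberg, {\it Phys. Lett.} {\bf B309}, 337 (1993).
\item S.M. Barr, ``Flavor Alignment Solutions to the Strong CP Problem in
Supersymmetry,'' hep-ph/9705265.
\item S. Antusch, M. Holthausen, M.A. Schmidt, and M. Spinrath, arXiv:1307.0710.
\item S. Hor, F. Liu, Y. Nakai, and H. Otsuka, arXiv:2612.10254.
\item A. Valenti and L. Vecchi, ``Super-Soft CP Violation,'' arXiv:2106.09108.
\item S.P. Martin and M.T. Vaughn, {\it Phys. Rev.} {\bf D50}, 2282 (1994).
\item L. Bento, G.C. Branco, and P.A. Parada, {\it Phys. Lett.} {\bf B267}, 95
(1991).
\item For this regime without supersymmetry see ``Seesaw Limit of the
Nelson-Barr Mechanism,'' arXiv:2404.16945.
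\item A. Valenti and L. Vecchi, ``The CKM Phase and $\bar\theta$ in Nelson-Barr
Models,'' arXiv:2105.09122.
\item W. Altmannshofer, R. Harnik, and J. Zupan, arXiv:1308.3653.
\item J. Ellis and M.K. Gaillard, {\it Nucl. Phys.} {\bf B150}, 141 (1979);
I.B. Khriplovich, {\it Phys. Lett.} {\bf B173}, 193 (1986).
\end{enumerate}

\end{document}
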